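\documentclass[aps,onecolumn,preprint,tightenlines,nofootinbib,amsfonts,amssymb,amsmath,eqsecnum]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\del}{\partial}
\newcommand{\spn}[1]{\langle{#1}\rangle}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Classification of the Types of $\cN$-fold Supersymmetry with Four or More Quasi-solvable Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spaces of analytic functions of dimension $\cN\geq5$ that are preserved by four operators of at most second order, linearly independent modulo constants. Up to gauge transformations and changes of variable, they are the spaces of types A, B and C (with logarithmic and exponential versions), a family containing Tanaka's $X_{2}$ spaces, and two further polynomial spaces. The functions are not assumed to be polynomials. The number of independent operators is always $4$, $6$ or $8$, and both numerical hypotheses are sharp. For large $\cN$, we also show that two operators already force the leading coefficients to be quartics in a common variable, with one possible exception.
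\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian has $\cN$-fold supersymmetry (SUSY) when it preserves the kernel of an $\cN$th-order differential operator~\cite{AST01}. The known types of $\cN$-fold SUSY are obtained by choosing an $\cN$-dimensional function space $\cV$, the solvable sector, and finding the second-order operators that preserve it~\cite{GT05}. Let $\cD_{k}(\cV)$ be the space of linear differential operators of order at most $k$ preserving $\cV$, and put
\begin{align}
r(\cV)=\dim\cD_{2}(\cV)-1.
\end{align}
This is the number of coupling constants of the resulting family, apart from the origin of energy.

Write $\cP_{k}=\spn{1,z,\dots,z^{k}}$. The type A space $\cP_{\cN-1}$ has $r=8$~\cite{Tu88}. Post and Turbiner~\cite{PT95} classified the invariant spaces spanned by monomials, which led to types B and C~\cite{GT04,GT05}; see Ref.~\cite{LMPZ26} for recent work in that setting. G\'omez-Ullate, Kamran and Milson showed that type B is the only exceptional polynomial subspace of codimension one~\cite{GKM07,GKM10}. Tanaka~\cite{Ta10} then constructed subspaces of codimension two with four independent quasi-solvable operators, and with them type $X_{2}$ $\cN$-fold SUSY. He left open the classification of $X_{2}$ subspaces and the extension to higher codimension.

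Exceptional orthogonal polynomial systems have since been classified in codimension two~\cite{GKM13}, and in every codimension they are Darboux transforms of classical ones~\cite{GGM19}. Those results concern infinite flags of polynomials. For a single space of arbitrary functions, the preserving operators are described in Ref.~\cite{KMO00}, non-polynomial examples are given in Refs.~\cite{Br04,Do08}, and $r=8$ whenever $\cN=3$~\cite{Ta12}. We know of no classification, in general dimension, of the spaces with many operators.

Here we prove a converse to Tanaka's construction, with no assumption on the form of the functions or of the operators. Two spaces are called \emph{equivalent} if they are related by multiplication by a function, a change of variable and analytic continuation.

\begin{theorem}\label{th:main}
Let $\cV$ be a space of analytic functions of one variable, of dimension $\cN\geq5$. Then $r(\cV)\geq4$ if and only if $\cV$ is equivalent to a space in Table~\ref{tb:list}, and $r(\cV)$ has the value shown there.
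\end{theorem}

\begin{table}[h]
\tabcolsep=10pt
\begin{tabular}{llc}
\hline
Type & Space & $r$\\
\hline\hline
A & $\cP_{\cN-1}$ & 8\\
B & $\spn{1,z^{2},z^{3},\dots,z^{\cN}}$ & 6\\
C & $\ker\prod_{j=0}^{\cN_{1}-1}(z\del-j)\prod_{j=0}^{\cN_{2}-1}(z\del-\lambda-j)$ & 4\\
C$_{\infty}$ & $\cP_{\cN_{1}-1}+\rme^{z}\cP_{\cN_{2}-1}$ & 4\\
$X_{2}(a,b)$ & $\spn{1+az,\,z^{2},\dots,z^{\cN-1},\,z^{\cN+1}+bz^{\cN}}$ & 4\\
$X_{2}'$ & $\cP_{\cN-2}+\spn{z^{\cN+1}+z^{\cN-1}}$ & 4\\
$X_{2}''$ & $\cP_{\cN-3}+\spn{z^{\cN-1},\,z^{\cN}+z^{\cN-2}}$ & 4\\
\hline
\end{tabular}
\caption{Here $\cN_{1}+\cN_{2}=\cN$, $\cN_{i}\geq1$ and $\lambda,a,b\in\bbC$. Type C excludes the spaces equivalent to A or B. It equals $\cP_{\cN_{1}-1}+z^{\lambda}\cP_{\cN_{2}-1}$ unless exponents coincide, in which case logarithms appear.}
\label{tb:list}
\end{table}

Neither $\cN\geq5$ nor $r\geq4$ can be relaxed. With fewer operators we do not obtain a list, but we can still restrict the leading coefficients. We call $\cV$ \emph{algebraic} if the ratios of its elements generate a field of transcendence degree one. Polynomial spaces of any codimension are algebraic.

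\begin{theorem}\label{th:two}
There is an absolute constant $\cN_{0}$ with the following property. If $\cN\geq\cN_{0}$, then in a suitable variable the coefficients of $\del^{2}$ in all operators of $\cD_{2}(\cV)$ are polynomials of degree at most four. The only possible exception is that $r(\cV)=2$, $\cV$ is not algebraic, and these coefficients span $\spn{Q(z),zQ(z)}$ with $\deg Q=4$.
\end{theorem}

Section~\ref{sec:spaces} treats the spaces of Table~\ref{tb:list}. In Section~\ref{sec:rigid} we prove that four independent leading coefficients force $\cV$ to be algebraic. Section~\ref{sec:class} completes the proof of Theorem~\ref{th:main} by counting zeros on the resulting curve, and gives two examples showing sharpness. Theorem~\ref{th:two} is proved in Section~\ref{sec:two}, and Section~\ref{sec:discus} discusses what remains open.

\section{The Solvable Sectors and Their Quasi-solvable Operators}
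\label{sec:spaces}

Throughout, $n=\cN-1\geq4$. Functions are holomorphic on a disc, which we shrink when convenient, and operators have meromorphic coefficients. By Cramer's rule, every linear map from $\cV$ to functions is given by a unique operator of order at most $n$. In particular, $\cD_{k}(\cV)\subset\operatorname{End}\cV$ for $k\leq n$, and this subspace is unchanged by analytic continuation. Also $\cD_{0}(\cV)=\bbC$. By the \emph{leading coefficient} of $p\del^{2}+q\del+c$ we always mean $p$.

Let $\theta=z\del$. For a multiset $E$ of $\cN$ complex numbers, put $\chi(\theta)=\prod_{e\in E}(\theta-e)$ and $\cM_{E}=\ker\chi(\theta)$. The operator $z^{w}\tau(\theta)$ is said to have \emph{weight} $w$. It preserves $\cM_{E}$ if and only if $\chi(\theta)$ divides $\chi(\theta+w)\tau(\theta)$. This prescribes
\begin{align}
s(w)=\cN-|E\cap(E-w)|
\end{align}
roots of $\tau$. For $w\neq0$, the number $s(w)=s(-w)$ is the least number of strings $e,e+w,e+2w,\dots$ into which $E$ splits, and the prescribed roots are their last elements. If $E$ has no repetitions, then $\operatorname{ad}\theta$ is diagonalizable on $\operatorname{End}\cM_{E}$, so
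\begin{align}
\dim\cD_{k}(\cM_{E})=\sum_{w}\max\{k+1-s(w),0\}\qquad(k\leq n).
\label{eq:count}
\end{align}
The next lemma is due to Post and Turbiner~\cite{PT95} for sets of integers.

\begin{lemma}\label{lm:string}
If $s(w),s(w')\leq2$ for nonzero $w'\neq\pm w$, then $E$ is an affine image of $\{0,1,\dots,n\}$ or $\{0,2,3,\dots,\cN\}$. For these two sets, the nonzero $w$ with $s(w)\leq2$ are $\pm1,\pm2$.
\end{lemma}

\begin{proof}
Split $E$ into at most two strings of step $w$. If $2w'\notin\bbZ w$, translation by $w'$ neither fixes a class modulo $\bbZ w$ nor exchanges two classes. Then $|E\cap(E-w')|\leq\cN/2<\cN-2$, a contradiction. Hence $2w'\in\bbZ w$, and likewise $2w\in\bbZ w'$. So $w'/w\in\{\pm2,\pm1/2\}$, which gives the last assertion.

We may take $w=1$ and $w'=2$. The longer string of step one meets two classes modulo $2$, so $E$ consists of one string of step two in each of them. After a translation, $E$ is a set of integers forming at most two runs. If there is a gap between the runs, no integer in it has the parity of an element of the shorter run. Thus the gap and the shorter run both have length one.
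\end{proof}

For $E$ without repetitions, Eq.~(\ref{eq:count}) now gives $r(\cM_{E})=8,6,4$ for types A, B, C, and $r(\cM_{E})=2$ otherwise.

We pass from a general space to a monomial one by taking leading terms, as in Ref.~\cite{PT95}. Let $t$ be a local parameter at a point where $\cV$ is meromorphic, and use $\theta$ also for $t\del_{t}$. The orders of the elements of $\cV$ form a set $E$ of $\cN$ integers, the \emph{exponents}. An operator $\sum_{j\geq w}t^{j}\tau_{j}(\theta)$ with $\tau_{w}\neq0$ has \emph{leading term} $t^{w}\tau_{w}(\theta)$. For a subspace $\cE\subset\cD_{k}(\cV)$, the leading terms span a graded subspace
\begin{align}
\gr\cE\subset\cD_{k}(\cM_{E}),\qquad\dim\gr\cE=\dim\cE.
\label{eq:gr}
\end{align}
At a generic point $E=\{0,\dots,n\}$, and therefore
\begin{align}
\dim\cD_{k}(\cV)\leq(k+1)^{2}\qquad(k\leq n).
\label{eq:growth}
\end{align}

\begin{lemma}\label{lm:first}
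Suppose that an operator of order one preserves $\cV$. Then $\cV$ is of type A, B, C or C$_{\infty}$, or else $\cD_{2}(\cV)=\spn{1,\del,\del^{2}}$ in a suitable gauge and variable. Moreover, $\dim\cD_{1}(\cV)=2$ unless $\cV$ is of type A.
\end{lemma}

\begin{proof}
Transform the operator to $\del=\del_{x}$, so that $\cV=\ker\chi(\del)$ for a polynomial $\chi$. Let $k=1$ or $2$. The kernel of $\operatorname{ad}\del$ on $\cD_{k}(\cV)$ is $\spn{1,\dots,\del^{k}}$. If $\cD_{k}(\cV)$ is larger, it contains either $\rme^{wx}\tau(\del)$ with $w\neq0$, or $x\tau(\del)+\tau_{1}(\del)$. In both cases $\tau\neq0$ and $\deg\tau\leq k$.

In the first case $s(w)\leq k$, and $z=\rme^{wx}$ gives type A, B or C. In the second case, applying the operator to $x^{\mu-1}\rme^{\lambda x}$, where $\lambda$ is a root of $\chi$ of multiplicity $\mu$, gives $\tau(\lambda)=0$. So $\chi$ has at most $k$ distinct roots, which gives type A or C$_{\infty}$. For $k=1$ both cases give type A.
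\end{proof}

The type C space is preserved by
\begin{align}
\theta,\quad\theta^{2},\quad z^{-1}\theta(\theta-\lambda),\quad
z(\theta-\cN_{1}+1)(\theta-\lambda-\cN_{2}+1),
\label{eq:opC}
\end{align}
and the type C$_{\infty}$ space by
\begin{align}
\del,\quad\del^{2},\quad z\del(\del-1),\quad
z^{2}\del(\del-1)-(\cN-2)z\del+(\cN_{1}-1)z.
\label{eq:opCinf}
\end{align}
The bound $r\leq4$ in the logarithmic and exponential cases will follow from Lemma~\ref{lm:alg}.

Next consider $X_{2}(a,b)$ and $T=\sum_{w=-2}^{2}z^{w}\tau_{w}(\theta)$, with $\deg\tau_{w}\leq2$. The images of $1+az$, $z^{2}$ and $z^{3}$ must be regular at $0$ and satisfy $\varphi'(0)=a\varphi(0)$. This gives five linear conditions, and there are five more at infinity. With $\bar\theta=\cN+1-\theta$, they read
\begin{align}
\begin{aligned}
&\tau_{-2}=c_{1}\theta(\theta-3),&&
 \tau_{-1}=c_{2}\theta(\theta-2)-2ac_{1}(\theta-1),\\
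&\tau_{2}=c_{4}\bar\theta(\bar\theta-3),&&
 \tau_{1}=c_{3}\bar\theta(\bar\theta-2)-2bc_{4}(\bar\theta-1),
\end{aligned}
\end{align}
together with
\begin{align}
\begin{aligned}
a[\tau_{0}(1)-\tau_{0}(0)]&=-\tau_{1}(0)-a^{2}c_{2},\\
b[\tau_{0}(\cN)-\tau_{0}(\cN+1)]&=-\tau_{-1}(\cN+1)-b^{2}c_{3}.
\end{aligned}
\end{align}
There are fifteen unknowns, so $r\geq4$.

Every $T\in\cD_{2}(X_{2}(a,b))$ has this form. Indeed, its coefficients are Laurent polynomials, by Cramer's rule applied to $z^{2},z^{3},z^{4}$, and (\ref{eq:gr}) at $0$ and $\infty$ restricts the weights to $[-2,2]$. If $ab\neq0$, the $c_{i}$ determine $T$ up to a constant, so $r=4$. If $ab=0$, the exponents at $0$ or $\infty$ are a translate of $\{0,2,\dots,\cN-1,\cN+1\}$. This set is of type C, so again $r=4$.

Each of the two families of polynomials in Ref.~\cite{Ta10} satisfies a first-order condition at the two zeros of $z^{2}+2(\alpha-1)z+\alpha(\alpha-1)$, where $\alpha\neq0,1$. Move these zeros to $0$ and $\infty$. Whenever the first $\cN$ polynomials are independent, their span becomes a space $X_{2}(a,b)$. For the first family the condition is $\varphi'=\varphi$, which gives $a,b=\cN+1\pm2\sqrt{1-\alpha}$.

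Finally, $\cD_{2}(\cP_{k})$ has dimension nine and weights in $[-2,2]$. An element of $\cD_{2}(\cP_{\cN-2})$ maps $z^{\cN+1}+z^{\cN-1}$ into $\cP_{\cN+3}$, in which $X_{2}'$ has codimension four. An element of $\cD_{2}(\cP_{\cN})$ preserves the hyperplane $X_{2}''$ if it maps the four basis vectors of highest degree into it. Thus $r\geq4$ for both spaces. Their exponents at infinity are of type C, so $r=4$.

\section{Rigidity and Algebraicity}
\label{sec:rigid}

Let $\cE\subset\cD_{2}(\cV)$ be a subspace. We call an operator $\Phi$ of order at most $n$ a \emph{deformation} of $(\cV,\cE)$ if, for each $T\in\cE$, the commutator $[\Phi,T]$ agrees on $\cV$ with an operator of order at most two. The following lemma is the main step.

\begin{lemma}\label{lm:rigid}
If the leading coefficients of $\cE$ span a space of dimension at least four, every deformation has order at most one.
\end{lemma}

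\begin{proof}
Let $\Phi=\phi\,\del^{\ell}+\cdots$ have order $\ell\geq2$. If $\ell<n$, then $[\Phi,T]$ has order at most $n$, hence at most two. Its coefficient of $\del^{\ell+1}$ gives $\ell\phi p'=2p\phi'$, so all the leading coefficients $p$ are proportional. We may therefore assume $\ell=n$.

\emph{Two kernels.} Let $f$ be the column vector formed by a basis of $\cV$. Choose a row vector $g$ with $gf^{(j)}=0$ for $j<n$ and $gf^{(n)}\neq0$. For $T\in\cE$ write $Tf=Af$, with $A$ a constant matrix. Then $gA$ annihilates $f,\dots,f^{(n-3)}$, so it lies in the span of $g,g',g''$. That is, $gA=Sg$ for an operator $S$ of order at most two. Put
\begin{align}
K(x,y)=g(y)f(x),\qquad\Psi(x,y)=g(y)(\Phi f)(x),\qquad\cL=T_{x}-S_{y},
\end{align}
and let $\delta=x-y$ and $u=(x+y)/2$. On the diagonal, $K$ vanishes to order exactly $n$ and $\Psi$ does not vanish. We have
\begin{align}
\cL K=0,\qquad
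\cL\Psi=g(y)([T,\Phi]f)(x)=O(\delta^{n-2})=O(\delta^{2}).
\label{eq:kernel}
\end{align}

Multiplying $f$ by $\rme^{\alpha(x)}$ and $g$ by $\rme^{\beta(y)}$, and conjugating the operators accordingly, adds
\[
(\alpha+\beta)(u)+\tfrac12(\alpha'-\beta')(u)\,\delta+O(\delta^{2})
\]
to $\log\Psi$. So we can arrange $\Psi=1+O(\delta^{2})$, a condition independent of the variable. If then $K=h(u)\delta^{n}+\cdots$, we take $\int h^{1/n}$ as the new variable. Thus
\begin{align}
\Psi=1+\psi(u)\delta^{2}+\cdots,\qquad
K=\delta^{n}+\kappa(u)\delta^{n+1}+\cdots.
\end{align}
These normalizations do not depend on $T$.

\emph{Expansion.} The coefficients of $\delta^{n-2}$ and $\delta^{n-1}$ in $\cL K$, and of $\delta^{0}$ in $\cL\Psi$, show that
\begin{align}
T=p\del^{2}+\Bigl(v-\frac{n-1}{2}p'\Bigr)\del+c,\qquad
S=p\del^{2}-\Bigl(v+\frac{n-1}{2}p'\Bigr)\del+c
\end{align}
for some functions $p,v,c$. Substituting $\del_{x}=\del_{\delta}+\del_{u}/2$ and $\del_{y}=-\del_{\delta}+\del_{u}/2$, we obtain, with all functions evaluated at $u$,
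\begin{align}
\cL(\delta^{k}F)={}&k\delta^{k-1}\bigl[2pF'+(k-n)p'F\bigr]
 +\delta^{k}\bigl[vF'+kv'F\bigr]\notag\\
&+\delta^{k+1}\Bigl[\frac{k(k-3n+2)}{24}p'''F+\frac{k-n+1}{4}p''F'
 +\frac{p'F''}{4}+c'F\Bigr]\notag\\
&+\delta^{k+2}\Bigl[\frac{k}{24}v'''F+\frac{v''F'}{8}\Bigr]+O(\delta^{k+3}).
\end{align}
Choose four operators with independent leading coefficients, and regard $p,v,c$ as $\bbC^{4}$-valued functions. Then $p,p',p'',p'''$ are linearly independent at a generic point. The congruences below are taken modulo combinations with scalar functions as coefficients.

The coefficient of $\delta$ in $\cL\Psi$ gives $c'\equiv0$ modulo $(p,p')$. The coefficient of $\delta^{n}$ in $\cL K$ gives
\begin{align}
nv'=-(n+1)(2p\kappa'+p'\kappa),
\label{eq:k1}
\end{align}
and that of $\delta^{n+1}$ then gives
\begin{align}
\frac{n(n-1)}{12}\,p'''\equiv\kappa'v\pmod{p,\,p'}.
\label{eq:k2}
\end{align}
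In particular, $\kappa'$ is not identically zero.

Now work modulo $(p,p',v)$. We have $p'''\equiv0$ by (\ref{eq:k2}). Differentiating (\ref{eq:k1}) twice gives $nv'''\equiv-4(n+1)\kappa'p''$. The coefficient of $\delta^{n+2}$ in $\cL K$ therefore gives
\begin{align}
0\equiv\frac{n}{24}v'''+\frac12\kappa'p''\equiv\frac{2-n}{6}\,\kappa'p''.
\end{align}
Hence $p,p',p'',p'''$ all lie in the span of the three vectors $p,p',v$, which is impossible.
\end{proof}

\begin{lemma}\label{lm:alg}
If the leading coefficients of $\cD_{2}(\cV)$ span a space of dimension at least four, then $\cV$ is algebraic.
\end{lemma}

\begin{proof}
Let $F(x)$ be the osculating flag, $F_{j}(x)=\spn{f(x),\dots,f^{(j)}(x)}$. Let $Z$ be the Zariski closure of this arc in the flag variety of $\bbC^{\cN}$. It is irreducible, and it suffices to show that $\dim Z=1$. For each matrix $A$ representing an element of $\cD_{2}(\cV)$, the closed conditions $AF_{j}\subset F_{j+2}$ hold on all of $Z$.

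Consider the tangent vectors to $Z$ that move each $F_{j}$ within $F_{j+1}$. They form a vector bundle over a smooth Zariski open subset of $Z$, and the arc meets this subset. Near such a point, extend the velocity of the arc to a holomorphic section of the bundle.

Suppose $\dim Z\geq2$. The integral curves of this section through a transversal arc form a family $F(x,\epsilon)$, with $F(x,0)=F(x)$ and $\del_{\epsilon}F$ not proportional to $\del_{x}F$. For small $\epsilon$, the maps $F_{j}/F_{j-1}\to F_{j+1}/F_{j}$ induced by $\del_{x}$ remain nonzero. So $F(\cdot,\epsilon)$ is the osculating flag of a curve $f_{\epsilon}$, and $Af_{\epsilon}=T_{\epsilon}f_{\epsilon}$ with $T_{\epsilon}$ of order at most two.

Write $\del_{\epsilon}f_{\epsilon}|_{0}=\Phi f$ with $\Phi$ of order at most $n$. Differentiation gives $[\Phi,T]f=(\del_{\epsilon}T_{\epsilon}|_{0})f$, so $\Phi$ is a deformation. By Lemma~\ref{lm:rigid}, $\Phi=\alpha\del+\beta$. But then $\del_{\epsilon}F=\alpha\,\del_{x}F$ at $\epsilon=0$, a contradiction.
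\end{proof}

The logarithmic type C spaces and the type C$_{\infty}$ spaces are not algebraic. Lemmas~\ref{lm:first} and~\ref{lm:alg} thus give $r\leq1+3$ for them. All the values of $r$ in Table~\ref{tb:list} are now established.

For an algebraic $\cV$, let $Y$ be the compact Riemann surface whose function field is generated by the ratios of elements of $\cV$. After a gauge transformation, the elements of $\cV$ and the coefficients of $\cD_{2}(\cV)$ are meromorphic on $Y$. At each point we choose a local gauge in which the least exponent is $0$.

\begin{lemma}\label{lm:gcd}
Let $\cV$ be algebraic and fix a point of $Y$. Suppose that $r(\cV)\geq4$, or that $\gr\cD_{2}(\cV)$ contains an operator of order one and an operator of order two. Then the exponents have greatest common divisor $1$.
\end{lemma}

\begin{proof}
Suppose $E\subset k\bbZ$ with $k\geq2$. Take a basis $\varphi_{e}=t^{e}+\cdots$, $e\in E$. Choose the gauge and $t$ so that the two elements of lowest order are exact monomials. Since the ratios generate the function field, not all $\varphi_{e}$ are series in $t^{k}$.

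Let $j>0$ be the least integer outside $k\bbZ$ such that some $\varphi_{e}$ contains $t^{e+j}$. Let $\gamma(e)$ be the coefficient of $t^{e+j}$ in $\varphi_{e}$, and extend $\gamma$ to a polynomial of degree $\ell\leq n$. It is nonzero and has two zeros, so $\ell\geq2$.

Let $T=\sum_{i\geq w}t^{i}\tau_{i}(\theta)\in\cD_{2}(\cV)$ with $\tau_{w}\neq0$. By (\ref{eq:gr}), $w\in k\bbZ$. The function $T\varphi_{e}$ equals $\tau_{w}(e)\varphi_{e+w}$ plus basis elements of higher order, where $\tau_{w}(e)=0$ if $e+w\notin E$. Compare the powers of $t$ outside $k\bbZ$. This shows successively that $\tau_{i}$ vanishes on $E$, and hence identically, for $i<w+j$ outside $k\bbZ$. At $t^{e+w+j}$ it gives
\begin{align}
\tau_{w}(e)\gamma(e+w)-\tau_{w}(e+j)\gamma(e)=\tau_{w+j}(e)\qquad(e\in E).
\end{align}
Thus $\Phi=t^{j}\gamma(\theta)$ is a deformation of $(\cM_{E},\gr\cD_{2}(\cV))$.

If $\gr\cD_{2}(\cV)$ contains no operator of order one, then $r(\cV)\geq4$ and Lemma~\ref{lm:rigid} is contradicted. Otherwise it contains homogeneous operators of orders one and two; when $r(\cV)\geq4$, the latter exists by (\ref{eq:growth}) for first-order operators. The commutator of $\Phi$ with $t^{w}(\theta+\cdots)$ has top term $(\ell w-j)t^{w+j}\theta^{\ell}\neq0$, so $\ell=2$. Its commutator with $t^{w'}(\theta^{2}+\cdots)$ then has top term $2(w'-j)t^{w'+j}\theta^{3}\neq0$. Since $3\leq n$, this is a contradiction.
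\end{proof}

\section{Resulting Classification}
\label{sec:class}

We now finish the proof of Theorem~\ref{th:main}. Let $r(\cV)\geq4$. By Lemma~\ref{lm:first}, we may assume that no operator of order one preserves $\cV$. Then $\cV$ is algebraic by Lemma~\ref{lm:alg}. Fix a five-dimensional space $\cE=\spn{1,T_{1},\dots,T_{4}}\subset\cD_{2}(\cV)$.

By (\ref{eq:count}), (\ref{eq:gr}) and Lemmas~\ref{lm:string} and~\ref{lm:gcd}, every point of $Y$ is of one of four kinds. The weights $w_{1},\dots,w_{4}$ of $\gr\cE$ modulo constants are taken from the last column.
\begin{center}
\tabcolsep=8pt
\begin{tabular}{lll}
\hline
Kind & Exponents & Available weights\\
\hline\hline
A & $0,1,\dots,\cN-1$ & $-2,-1,-1,0,0,1,1,2$\\
B$^{-}$ & $0,2,3,\dots,\cN$ & $-2,-1,0,0,1,2$\\
B$^{+}$ & $0,1,\dots,\cN-2,\cN$ & $-2,-1,0,0,1,2$\\
C & any other two strings of a step $d$ & $-d,0,0,d$\\
\hline
\end{tabular}
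\end{center}
We call the points of the last three kinds \emph{special}, and denote their numbers by $m_{-}$, $m_{+}$ and $m_{\mathrm C}$. If $Y$ has genus $g_{Y}$ and the base-point-free linear system defined by $\cV$ has degree $M$, the Pl\"ucker formula~\cite{GH78} states that
\begin{align}
\sum_{y\in Y}\sum_{i=0}^{n}\bigl(e_{i}(y)-i\bigr)=\cN\bigl[M+n(g_{Y}-1)\bigr],
\label{eq:pl}
\end{align}
where $e_{0}(y)<\dots<e_{n}(y)$ are the exponents at $y$.

\subsection{Two covariants}

Let $p$ and $q$ be the $\bbC^{4}$-valued coefficients of $\del^{2}$ and $\del$ in $(T_{1},\dots,T_{4})$. For $k\in\{0,\cN\}$ define
\begin{align}
q_{k}=q+(k-1)p',\qquad\omega_{k}=p\wedge q_{k},\qquad
\Delta_{k}=\det(p,p',q_{k},q_{k}').
\end{align}
A gauge transformation adds a multiple of $p$ to $q$. A change of variable $x\mapsto z$ replaces $p$ by $z'^{2}p$, and multiplies $p'$ and $q$ by $z'$ modulo $p$. Hence the components of $\omega_{k}$ are meromorphic sections of the third power of the tangent bundle of $Y$, and $\Delta_{k}$ is a section of its fourth power.

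At a given point, change the basis so that the leading terms of the $T_{i}$ form a basis of $\gr\cE$ modulo constants. Then
\begin{align}
\ord\Delta_{k}\geq4+\sum_{i}w_{i},\qquad
\ord(\omega_{k})_{ij}\geq3+w_{i}+w_{j},
\label{eq:ord}
\end{align}
and the coefficients at these orders are computed from the leading terms.

At a special point, a leading term of weight $w\neq0$ is proportional to $t^{w}(\theta^{2}-\sigma_{w}\theta+\cdots)$, where $\sigma_{w}$ is the sum of the two exponents $e$ with $e+w\notin E$. Explicitly,
\begin{align}
(\sigma_{-2},\sigma_{-1},\sigma_{1},\sigma_{2})=
\begin{cases}(3,\,2,\,\cN,\,2\cN-1)&\text{for B}^{-},\\
(1,\,\cN,\,2\cN-2,\,2\cN-3)&\text{for B}^{+},\end{cases}
\label{eq:sigma}
\end{align}
and $\sigma_{d}-\sigma_{-d}=d(\cN-2)$ for kind C. At $t=1$ this operator has
\begin{align}
(p,p',q,q_{k}')=\bigl(1,\;w+2,\;1-\sigma_{w},\;
 (w+1)[1-\sigma_{w}+(k-1)(w+2)]\bigr).
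\label{eq:row}
\end{align}
The rows of $\theta$ and $t^{2}\del^{2}$ are $(0,0,1,1)$ and $(1,2,0,2k-2)$. So for weights $0,0,w,w'$, the leading determinant is $\pm ww'$ times
\begin{align}
(k-1)(w-w')-(\sigma_{w}-\sigma_{w'})=
\begin{cases}k&\text{for B}^{-},\ (w,w')=(-1,-2),\\
k-\cN&\text{for B}^{+},\ (w,w')=(-1,-2),\\
d(2k-\cN)&\text{for C},\ (w,w')=(d,-d).\end{cases}
\label{eq:lead}
\end{align}
In the first two cases the same number is, up to sign, the value at the point of the component of $\omega_{k}$ with weights $-2,-1$.

Equations (\ref{eq:ord}) and (\ref{eq:lead}) give the following facts.
\begin{enumerate}
\item[(i)] Both $\Delta_{0}$ and $\Delta_{\cN}$ are holomorphic and vanish at all special points.
\item[(ii)] $\Delta_{0}$ has order at least two at B$^{-}$ points, and $\Delta_{\cN}$ has order at least two at B$^{+}$ points. Both have order exactly four at C points.
\item[(iii)] If $m_{\mathrm C}=0$, the $\omega_{k}$ are holomorphic. Moreover, $\omega_{0}$ vanishes at B$^{-}$ points and $\omega_{\cN}$ at B$^{+}$ points.
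\end{enumerate}

We claim that, if there is a special point, $\Delta_{0}$ and $\Delta_{\cN}$ do not both vanish identically. Suppose they do. Then $m_{\mathrm C}=0$ by (ii), and
\[
\det(p,p',q,p'')=\det(p,p',q,q')=0.
\]
The vectors $p,p',p'',p'''$ are generically independent. The first equation gives $q\equiv\alpha p''$ modulo $(p,p')$, and the second then gives $\alpha^{2}=0$. So $p\wedge p'\wedge q=0$, and the same holds for the leading terms at a B$^{\pm}$ point.

If $\theta\in\gr\cE$ there, its row $(p,p',q)=(0,0,1)$ and the rows of two distinct nonzero weights are independent. Otherwise three distinct nonzero weights occur. Their rows are independent by (\ref{eq:row}), because $\sigma_{w}$ in (\ref{eq:sigma}) is a strictly convex or strictly concave function of $w$. Either way we have a contradiction, and the claim follows.

\subsection{Counting the special points}

The curve $Y$ is rational. If there is no special point, this follows from (\ref{eq:pl}). Otherwise some $\Delta_{k}$ is a nonzero holomorphic section, with a zero, of a bundle of degree $8(1-g_{Y})$. So we may regard $\cV$ as a subspace of $\cP_{M}$ without base points, and (i) and (ii) give
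\begin{align}
\begin{aligned}
2m_{-}+m_{+}+4m_{\mathrm C}&\leq8\quad\text{if }\Delta_{0}\not\equiv0,\\
m_{-}+2m_{+}+4m_{\mathrm C}&\leq8\quad\text{if }\Delta_{\cN}\not\equiv0.
\end{aligned}
\label{eq:ineq}
\end{align}

There are at least three special points. Otherwise, arrange that they lie in $\{0,\infty\}$. Let $d_{0}<\dots<d_{n}$ be the degrees occurring in $\cV$. The Wronskian is then a monomial, so $\sum e_{i}(0)=\sum d_{i}$. The $(i+1)$-dimensional space $\cV\cap\cP_{d_{i}}$ contains an element of order at least $e_{i}(0)$, so $e_{i}(0)\leq d_{i}$. Hence equality holds and $z^{d_{i}}\in\cV$ for all $i$. Then $\theta$ preserves $\cV$, contrary to our assumption.

We shall also use the following remark. If $M=\cN+1$ and the exponent $1$ is missing at two points, then moving these points to $0$ and $\infty$ turns $\cV$ into some $X_{2}(a,b)$.

\emph{Case $m_{\mathrm C}=0$.} We have $p\wedge\omega_{k}=0$ and $p\wedge\omega_{k}'=p\wedge p'\wedge q_{k}$, while
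\begin{align}
p\wedge p'\wedge\omega_{k}''=p\wedge p'\wedge p''\wedge q_{k},\qquad
p\wedge q_{k}\wedge\omega_{k}''=2\,p\wedge q_{k}\wedge p'\wedge q_{k}'.
\end{align}
By the claim above, at least one of these two products is nonzero, and $p\wedge p'\wedge q_{k}\neq0$. Both products vanish if $\omega_{k}''$ is replaced by $\omega_{k}$ or $\omega_{k}'$. Thus $\omega_{k},\omega_{k}',\omega_{k}''$ are independent for both values of $k$.

The components of $\omega_{k}$ therefore span at least three dimensions in the space of binary sextics. Such forms have at most four common zeros, so $m_{\pm}\leq4$ by (iii). Equation (\ref{eq:pl}) reads $nm_{-}+m_{+}=\cN(M-n)$, whence $m_{-}\equiv m_{+}$ modulo $\cN$. Since $\cN\geq5$, we get $m_{-}=m_{+}$. This number is at least two because there are three special points, and at most two by (\ref{eq:ineq}). Then $M=\cN+1$, and $\cV$ is of type $X_{2}(a,b)$.

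\emph{Case $m_{\mathrm C}\geq1$.} Both inequalities (\ref{eq:ineq}) hold. As there are at least three special points, $m_{\mathrm C}=1$ and $m_{-}+m_{+}=2$. Put the C point at infinity and write $d_{i}=i+\lambda_{i}$, so that $0\leq\lambda_{0}\leq\dots\leq\lambda_{n}$ and $M=n+\lambda_{n}$.

The Wronskian of $\cV\cap\cP_{d_{j}}$ has degree $\lambda_{0}+\dots+\lambda_{j}$, and it vanishes to order at least $j$ at each B$^{-}$ point. Consequently
\begin{align}
\lambda_{0}+\dots+\lambda_{j}\geq jm_{-},\qquad
\lambda_{0}+\dots+\lambda_{n}=nm_{-}+m_{+}.
\end{align}
\begin{itemize}
\item If $m_{-}=2$, then $\lambda_{0}+\lambda_{1}+\lambda_{2}\geq4$, so $\lambda_{2}\geq2$. The total $2n$ forces $\lambda_{i}=2$ for $i\geq3$. Thus $M=\cN+1$, and we obtain $X_{2}(a,b)$.
\item If $m_{-}=1$, then $\lambda_{1}\geq1$, so $\lambda=(1,\dots,1)$ or $(0,1,\dots,1,2)$. The first would make infinity a point of kind A. In the second, $M=\cN+1$ and the exponent $1$ is missing at infinity. We again obtain $X_{2}(a,b)$.
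\item If $m_{-}=0$, then $\lambda=(0,\dots,0,2)$ or $(0,\dots,0,1,1)$. After a translation, $\cV$ is
\[
\cP_{\cN-2}+\spn{z^{\cN+1}+\beta z^{\cN-1}}\quad\text{or}\quad
\cP_{\cN-3}+\spn{z^{\cN-1},z^{\cN}+\beta z^{\cN-2}}.
\]
Here $\beta\neq0$ because $\cV$ is not monomial, and a rescaling gives $X_{2}'$ or $X_{2}''$.
\end{itemize}
This completes the proof of Theorem~\ref{th:main}.

\subsection{Sharpness}

\noindent\textit{Example 1.} $\cN=4$ and $f=(1,\,z,\,h',\,zh'-2h)$, with $h$ any function making the entries independent.

This is the classical parametrization of contact curves; compare Ref.~\cite{Br82}. The symplectic form $\Omega(u,v)=u_{1}v_{4}-u_{4}v_{1}-u_{2}v_{3}+u_{3}v_{2}$ vanishes on $(f,f')$, and hence on $(f,f'')$. So $\spn{f,f',f''}=f^{\perp}$. The matrices $A$ with $\Omega(Au,u)=0$ for all $u$ form a six-dimensional space, and each satisfies $Af\in f^{\perp}$. Thus $r\geq5$. If $z,h,h'$ are algebraically independent, the ratios generate a field of transcendence degree three, which happens for no space in Table~\ref{tb:list}.

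\medskip
\noindent\textit{Example 2.} $\cV=\cP_{\cN-2}+\spn{z^{\cN+2}+z^{\cN-1}}$, with $\cN\geq5$.

This space has codimension five in $\cP_{\cN+4}$, so the count used for $X_{2}'$ gives $r\geq3$. Its Wronskian has three distinct finite zeros, so it is not equivalent to a monomial space. It has $M=\cN+2$, whereas the other algebraic spaces in the table have $M\leq\cN+1$. Hence it is not in the table, and $r=3$.

\section{Sectors with Two or Three Operators}
\label{sec:two}

We turn to Theorem~\ref{th:two}. If an operator of order one preserves $\cV$, the conclusion follows from Lemma~\ref{lm:first} and the operators listed in Section~\ref{sec:spaces}. It is trivial if all leading coefficients are proportional. We exclude both cases.

Let $p_{1},\dots,p_{8}$ span the leading coefficients, as (\ref{eq:growth}) allows. Let $R=\bigoplus R_{k}$ be the algebra generated by $1$ and the symbols $p_{i}\xi^{2}$ under products and Poisson brackets, graded by the degree in $\xi$. Every element of $R_{k}$ is the symbol of an element of $\cD_{k}(\cV)$. Hence
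\begin{align}
\sum_{j\leq k}\dim R_{j}\leq(k+1)^{2}
\label{eq:R}
\end{align}
for $k\leq n$.

Each $R_{j}$ is spanned by finitely many universal differential polynomials in the $p_{i}$, and its dimension is the rank of their Wronski matrix. For each $k$, condition (\ref{eq:R}) is therefore a system of differential polynomial equations that does not involve $\cN$. By the Ritt--Raudenbush theorem~\cite{Ri50}, any system of such equations in finitely many unknown functions is equivalent to a finite subsystem. So there is an $\cN_{0}\geq5$ such that $\cN\geq\cN_{0}$ implies (\ref{eq:R}) for \emph{all} $k$.

\emph{The curve of the symbols.} Take a nonconstant ratio of leading coefficients as the variable $z$. Then $R$ contains $p\xi^{2}$ and $zp\xi^{2}$ for some $p\neq0$, and hence $p^{2}\xi^{3}$. In particular, $R_{k}\neq0$ for $k\geq2$. Let $L$ be the field of ratios of homogeneous elements of equal degree. It contains $z$ and $p$, and therefore the coefficient of every element of $R$.

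If $\rho_{1},\rho_{2}\in R_{k}$ are independent, then
\begin{align}
[L:\bbC(\rho_{1}/\rho_{2})]\leq2k.
\label{eq:deg}
\end{align}
To see this, take $\ell$ elements of $L$ independent over the subfield and clear their denominators. Multiply them by the monomials of a given degree in $\rho_{1},\rho_{2}$, and by one element of degree between $2$ and $k+1$. This gives $\dim R_{j}\geq\ell j/k-O(1)$, so $\ell\leq2k$ by (\ref{eq:R}).

Thus $L$ is the function field of a compact curve $X$, and $R_{k}$ consists of meromorphic sections of the $k$th power of its tangent bundle. Let $D_{k}$ be the degree of the line bundle generated by $R_{k}$. For even $k\geq2$, this is the degree of a generic ratio $\rho_{1}/\rho_{2}$, so $1\leq D_{k}\leq2k$.

\emph{Poles.} Suppose that the elements of $R_{2}$ have maximal pole order $a\geq1$ at some point, attained by $b\xi^{2}$. For $\rho\xi^{k}\in R_{k}$, put $\nu=2\ord\rho+ka$. If $\nu\neq0$, the bracket
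\[
\{b\xi^{2},\rho\xi^{k}\}=(2b\rho'-kb'\rho)\xi^{k+1}
\]
has order $\ord\rho-a-1$, and its value of $\nu$ is smaller by $a+2$.

A local parameter is a ratio of two symbols of equal degree, whose values of $\nu$ differ by $2$. One of these values is not divisible by $a+2$. Starting from that symbol, iterated brackets give an element of $R_{k}$ with a pole of order $(a+1)k-O(1)$, for every large $k$.

For even $k$, the products of elements of $R_{2}$ generate a bundle of degree $kD_{2}/2$ and have poles of order at most $ak/2$ there. Comparing at all poles, we obtain
\begin{align}
2k\geq D_{k}\geq\frac{k}{2}\Bigl[D_{2}+\sum_{\text{poles}}(a+2)\Bigr]-O(1).
\end{align}

If there is no pole, the square of the tangent bundle has two independent holomorphic sections. Then $X$ is rational and the leading coefficients are quartics, as asserted.

Otherwise there is a single pole, with $a=1$, and $D_{2}=1$. Then $X$ is rational and $r(\cV)=\dim R_{2}=2$. With the pole at $z=\infty$, the leading coefficients span $\spn{Q,zQ}$ with $\deg Q=4$.

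\emph{The exceptional case is not algebraic.} Suppose that it is. Take a point of $Y$ at which $z$ has a pole, of order $e$. In each nonscalar element of $\cD_{2}(\cV)$, the lowest term containing $\theta^{2}$ has weight $-3e$ or $-2e$. So $\gr\cD_{2}(\cV)$ contains two independent homogeneous operators of weight at most $-2e$.

By (\ref{eq:count}) and Lemma~\ref{lm:string}, the exponents are those of kind A or B$^{\pm}$ multiplied by a positive integer $k$. The two weights are $-2k,-k$ or $-k,-k$. In both cases $k\geq2e$. In the first case the operator of weight $-2k$ has order two, so $2k\leq3e$, which is impossible. In the second case $\gr\cD_{2}(\cV)$ contains all the operators of weight $-k$ in $\cD_{2}(\cM_{E})$, among them one of order one and one of order two. Lemma~\ref{lm:gcd} then gives $k=1$, again impossible. This proves Theorem~\ref{th:two}.

\section{Discussion and Summary}
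\label{sec:discus}

We have classified the solvable sectors of dimension at least five that carry four or more quasi-solvable operators. The spaces found in Ref.~\cite{Ta10} belong to the only continuous family among them that has no first-order symmetry. In particular, a polynomial space with four operators is equivalent to a monomial space or to a space of codimension at most two. Higher codimension therefore produces no new type of $\cN$-fold SUSY with as many coupling constants as type $X_{2}$.

We have not classified the sectors with $r=2$ or $3$. For large $\cN$, Theorem~\ref{th:two} shows that their change of variable to the physical coordinate is an elliptic function or a degeneration of one, apart from one possible case. Our proof gives no value for $\cN_{0}$, and we have neither excluded that case nor found an example of it. We propose the following.

\begin{description}
\item[Conjecture] For sufficiently large $\cN$, the exceptional case in Theorem~\ref{th:two} does not occur.
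\end{description}

\end{document}
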